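\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Microscopic theory of quantum liquids with generalized statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the theory of quantum liquids with generalized statistics of a fermionic type from a Hamiltonian. In any dimension, and for arbitrary interaction and disorder, such a liquid has exactly the correlation functions of ordinary fermions with several flavors whose chemical potentials are split in proportion to the temperature. Fractional exclusion statistics arises as a limit of such systems if and only if $g\ge1$; for integer $g$, Haldane's state counting itself defines the Hilbert space. In the normal liquid the residual Lorenz ratio is $\gamma$ times the Fermi value, where $\gamma\ge1$ is fixed by the statistics and equals $g$ for exclusion statistics. The specific heat and the quasiparticle distribution depend also on an exchange parameter that is absent from the phenomenological theory. In three dimensions we include collisions between quasiparticles and find the Lorenz ratio throughout the crossover from impurity-dominated to collision-dominated transport.
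\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Fractional exclusion statistics \cite{Haldane,Wu} is the best known example of a {\em local} statistics, in which the mean occupation of a level is a function $n(x)$ of its own Gibbs factor $x=e^{-\xi}$, $\xi=(\varepsilon-\mu)/T$. (We set $\hbar=k_B=1$ and refer extensive quantities to unit volume.) For the exclusion parameter $g>0$,
\begin{equation}
\frac{n}{{\cal F}(n)}=x\,,\qquad {\cal F}(n)=(1-gn)^g[1+(1-g)n]^{1-g}\,.
\label{Wu}
\end{equation}
A local statistics is of a {\em fermionic type} if $n$ becomes a step of finite height at $T=0$.

Isakov \cite{Isakov} proposed a Landau theory for interacting particles of this kind (see also \cite{Iguchi,Anghel}). Its central prediction is that, for scattering by impurities, the Lorenz ratio $L=K/\sigma T$ equals $gL_F$, with $L_F=\pi^2/3e^2$, whatever the interaction. The theory rests on three postulates. Quasiparticles keep the entropy of the ideal gas, a Luttinger relation holds, and collision integrals follow from the replacement $1-n\to{\cal F}(n)$, as in Refs.~\cite{BBM,AN}. Collisions between quasiparticles are left out. Later calculations of the Lorenz ratio \cite{ballistic,Karmakar} deal with ideal gases.

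It has not been clear that any Hamiltonian leads to such a liquid in two or three dimensions. The single-state weights behind Eq.~(\ref{Wu}) are not all positive \cite{NW,Poly}, and exclusion statistics was recently listed among the schemes that have no many-body Hilbert space \cite{Zhou}. The local statistics that do have one were classified by Medina S\'anchez and Daki\'c \cite{MSD}; a related unitarity criterion was given earlier by Polychronakos \cite{Poly2}. Wang and Hazzard \cite{WH} constructed second-quantized examples, and a low-energy theory has been developed for one of them in one dimension \cite{GB}.

In this paper we build the theory of the interacting liquid on that basis. It covers every local statistics of a fermionic type that admits arbitrary one-body operators, together with the limits of such statistics. Each is characterized by a number $\gamma\ge1$. We show that exclusion statistics belongs to this class precisely for $g\ge1$, with $\gamma=g$. Our main transport result, for three dimensions, is
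\begin{equation}
\frac{L}{L_F}=\frac{\tau_K+(\gamma-1)\,\tau_D}{\tau_i}\,.
\label{main}
\end{equation}
Here $\tau_i$ is the impurity transport time, and $\tau_K$, $\tau_D$ are given by the series (\ref{series}) for any ratio of the impurity and quasiparticle collision rates. Both tend to $\tau_i$ as $T\to0$, and Isakov's value is this limit for $\gamma=g$. Of the three postulates, we confirm the second, while the first and the third have to be changed.

In Sect.~\ref{reduction} we reduce the problem to one for ordinary fermions, and in Sect.~\ref{exclusion} we bring exclusion statistics into the scheme. Equilibrium properties are found in Sect.~\ref{equilibrium}. Section~\ref{gas} treats the disordered gas and examines the customary collision integral. Equation~(\ref{main}) is derived in Sect.~\ref{liquid} and checked against a sum rule in Sect.~\ref{response}. Spin is added in Sect.~\ref{spin}, and Sect.~\ref{conclusion} contains remarks on $g<1$ and on measurements. The results of Sects.~\ref{reduction} and \ref{exclusion}, and Eqs.~(\ref{Lr}) and (\ref{Kexact}), are exact. The low temperature formulas for the liquid use one assumption: that the {\em ordinary} fermions of Sect.~\ref{reduction} form a normal Fermi liquid, described by the standard Landau theory \cite{BP}.

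\section{Reduction to fermions}
\label{reduction}

Let $i=1,\dots,{\cal N}$ label one-particle modes, such as lattice sites or momenta below a cutoff. To describe motion in an arbitrary potential one needs operators $E_{ij}$ that transfer a particle from $j$ to $i$ and commute like the corresponding one-particle matrices \cite{MSD,WH},
\begin{equation}
[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}\,,\qquad E_{ij}^\dagger=E_{ji}\,.
\label{algebra}
\end{equation}
Observables built from the $E_{ij}$ in disjoint regions then commute. The statistics is local and of a fermionic type if
\begin{equation}
\Tr\prod_i x_i^{E_{ii}}=\prod_i Z(x_i)\,,\qquad Z(x)=\sum_{k=0}^M\Omega_kx^k\,,
\label{local}
\end{equation}
where $\Omega_k$ is the number of states of $k$ particles in one mode, $\Omega_0=1$ and $\Omega_M\neq0$. We call $Z$ {\em admissible} if such operators exist for every ${\cal N}$. By Theorem 1 of Ref.~\cite{MSD}, a polynomial with nonnegative integer coefficients and $Z(0)=1$ is admissible if and only if all its zeros are real, that is,
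\begin{equation}
Z(x)=\prod_{a=1}^M(1+\alpha_ax)\,,\qquad \alpha_a\equiv e^{u_a}>0\,.
\label{roots}
\end{equation}
The Hilbert space can be read off from the dual Cauchy identity for Schur functions, $\prod_iZ(x_i)=\sum_Ys_{Y'}(\alpha)s_Y(x)$, where $Y'$ is the transpose of the Young diagram $Y$. The representation $Y$ of $U({\cal N})$ occurs $s_{Y'}(\alpha)=\det(\Omega_{Y_k-k+l})$ times. The first expression shows that this number is nonnegative, and the second that it is an integer.

The Hamiltonian may be any Hermitian polynomial in the $E_{ij}$, for example
\begin{equation}
H=\sum_{ij}h_{ij}E_{ij}+\frac12\sum_{ij}U_{ij}E_{ii}(E_{jj}-\delta_{ij})\,,
\label{H}
\end{equation}
where $h$ includes the impurity potential. The densities and currents of particles and of energy are polynomials in the $E_{ij}$ too.

Now take ordinary fermions $c_{ia}$ with $M$ flavors, and put $E^F_{ij}=\sum_ac^\dagger_{ia}c_{ja}$ and $N_a=\sum_ic^\dagger_{ia}c_{ia}$. For every noncommutative polynomial ${\cal P}$,
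\begin{equation}
\Tr{\cal P}(E)=\Tr_F\left[e^{\sum_au_aN_a}\,{\cal P}(E^F)\right].
\label{identity}
\end{equation}
To prove this, write $E(h)=\sum h_{ij}E_{ij}$ and insert $e^{s_1E(h_1)}\cdots e^{s_kE(h_k)}$ in place of ${\cal P}$. This operator represents the matrix $R=e^{s_1h_1}\cdots e^{s_kh_k}$. Its trace is a continuous class function of $R$, which by (\ref{local}) equals $\det Z(R)$ for diagonal $R$, and hence for all $R$. On the right of (\ref{identity}) the flavors are independent and give $\prod_a\det(1+\alpha_aR)$, which is again $\det Z(R)$. Differentiation in $s_1,\dots,s_k$ at zero yields (\ref{identity}) for every monomial.

The spaces are finite dimensional, so the identity extends by power series to products containing $e^{-(H-\mu N)/T}$ and evolution operators. The $N_a$ commute with all $E^F_{ij}$. We conclude that {\em the partition function and all time-dependent correlation functions of the $E_{ij}$ coincide with those of $M$ flavors of fermions with the Hamiltonian $H(E^F)$ and the chemical potentials}
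\begin{equation}
\mu_a=\mu+Tu_a\,.
\label{mua}
\end{equation}
This holds at any temperature, for any interaction and for each configuration of impurities. The fermion Hamiltonian is $SU(M)$ invariant, and only (\ref{mua}) distinguishes the flavors. For $M=1$ the shift is the familiar degeneracy term. Chemical potentials proportional to $T$ have also been used to alter state counting in spin systems \cite{PF}.

For the ideal gas, with $n_F(t)=1/(e^t+1)$,
\begin{equation}
n=x\,\partial_x\ln Z=\sum_an_F(\xi-u_a)\,.
\label{mixture}
\end{equation}
For any distribution with step height $n_\infty$, we regard $P(\xi)=-n_\infty^{-1}\,\partial n/\partial\xi$ as a probability density and define
\begin{equation}
\gamma=\frac{3}{\pi^2}\Var\xi\,.
\label{gammadef}
\end{equation}
In the case (\ref{mixture}), $\xi$ is the sum of two independent variables. One has the density $-n_F'$, with zero mean and variance $\pi^2/3$. The other takes the values $u_a$ with equal weights; we denote its mean by $\bar u$. Therefore
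\begin{equation}
\gamma=1+\frac{3}{\pi^2M}\sum_a(u_a-\bar u)^2\ \ge\ 1\,,
\label{gamma}
\end{equation}
with equality only for $Z=(1+\alpha x)^M$.

\section{Exclusion statistics}
\label{exclusion}

Equation (\ref{Wu}) has the parametric solution
\begin{equation}
x=y(1+y)^{g-1}\,,\qquad n=\frac{y}{1+gy}=x\,\partial_x\ln(1+y)\,,
\label{param}
\end{equation}
so that $1+y$ plays the role of $Z$. To evaluate $\gamma$, introduce $\Delta(\xi)=n_\infty^{-1}\ln Z-\max(0,-\xi)$, which satisfies $\Delta''=P(\xi)-\delta(\xi)$. Whenever $\Delta$ decays exponentially at both ends, integration by parts shows that the mean of $\xi$ vanishes and
\begin{equation}
\gamma=\frac{6}{\pi^2}\int\Delta\,d\xi\,.
\label{gammaint}
\end{equation}
From (\ref{param}),
\[
\int_0^x\frac{dx'}{x'}\ln(1+y')=-{\rm Li}_2(-y)+\frac{g-1}{2}\ln^2(1+y)=\frac{\pi^2}{6}+\frac{\ln^2x}{2g}+o(1)
\]
as $x\to\infty$. With $n_\infty=1/g$ this gives $\gamma=g$ for all $g>0$, in agreement with the Sommerfeld expansion of Ref.~\cite{IAMP}.

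\smallskip
{\em Integer $g$.---}
Give each mode $G=g(M-1)+1$ internal states and fill them by Haldane's rule \cite{Haldane,Wu},
\begin{equation}
Z_G(x)=\sum_{k=0}^M\binom{G-(g-1)(k-1)}{k}x^k\,.
\label{ZG}
\end{equation}
The coefficient counts the ways of choosing $k$ of the points $1,\dots,G$ with all separations at least $g$ \cite{Poly}. Thus $Z_G$ is the independence polynomial of the graph that joins points closer than $g$. The neighbors on either side of a given point are all joined to each other, so no point has three mutually nonadjacent neighbors. Chudnovsky and Seymour \cite{CS} proved that the independence polynomial of any graph with this property has only real zeros. Hence {\em Haldane's counting (\ref{ZG}) is admissible for all integers $g\ge1$ and $M\ge1$}. Since $\Omega_M=1$, we have $\bar u=0$. The case $M=2$, $Z_G=1+(g+1)x+x^2$, has the counting of Example 4 of Ref.~\cite{WH}.

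As $M\to\infty$, the largest term of (\ref{ZG}) gives $G^{-1}\ln Z_G\to\ln(1+y)$; this is the original derivation of (\ref{Wu}) \cite{Wu}. By convexity in $\xi$, the occupation per internal state tends to (\ref{param}). The negative single-state weights cause no conflict, since they are the coefficients of a $G$th root of $Z_G$.

We also need the convergence of $\gamma$. For $x\le1$ use $1\le Z_G\le(1+x)^{gM}$. For $x\ge1$ note that
\[
\Omega_{M-k}=\binom{M+(g-1)k}{gk}\le\binom{gM}{gk}\,,
\]
whence $1\le x^{-M}Z_G\le(1+x^{-1/g})^{gM}$. Together these give $0\le\Delta\le g\,e^{-|\xi|/g}$ for all $M$. Dominated convergence in (\ref{gammaint}) then yields $\gamma\to g$.

\smallskip
{\em Arbitrary $g$.---}
Two rescalings leave $\gamma$ unchanged. One is the division of $n$ by a constant $G$, used above. The other is $x\to x/A$, which removes a degeneracy $A$ per particle; it shifts $\mu$ by $T\ln A$, and the entropy per particle and the thermopower by constants. We call a distribution {\em realizable} if it is a pointwise limit of admissible distributions rescaled in these two ways.

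{\em A bounded distribution that vanishes as $x\to0$ is realizable if and only if}
\begin{equation}
n=\int\rho(du)\,n_F(\xi-u)
\label{rho}
\end{equation}
{\em with a finite positive measure $\rho$.} Indeed, given $\rho$, approximate it by $M$ equal masses at points with $e^{u_a}=k_a/A$, where $k_a$ and $A$ are positive integers. The polynomial $\prod_a(1+k_ax)$ is admissible. If $\rho$ has a finite variance, the points can be chosen so that the variance, and with it $\gamma$, converges too. Conversely, write each rescaled distribution (\ref{mixture}) as
\[
\int\tilde\rho(d\alpha)\,\frac{(1+\alpha)x}{1+\alpha x}\,,\qquad\tilde\rho\ge0\,.
\]
The total masses are the values at $x=1$ and are bounded. The kernel is continuous on the compact interval $0\le\alpha\le\infty$, so a weakly convergent subsequence represents the limit in the same form. Masses at $\alpha=0$ and $\alpha=\infty$ would contribute a term linear in $x$ and a constant, both excluded by hypothesis. What remains is (\ref{rho}), with total mass $n_\infty$.

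The argument leading to (\ref{gamma}) applies to (\ref{rho}), so every realizable distribution has $\gamma\ge1$. This rules out $g<1$. It also rules out Gentile statistics with maximal occupation $m>1$, for which (\ref{gammaint}) gives $\gamma=2/(m+1)$.

For $g>1$ we exhibit the measure. By (\ref{param}), the coefficient of $x^k$ in $n$ is $\oint(dy/2\pi i)\,x^{-k}/(1+y)$, taken around $y=0$. The integrand is otherwise analytic off the cut $y\le-1$ and falls as $|y|^{-gk-1}$. We may therefore deform the contour into the curve
\[
1+y=\frac{\sin(g-1)\phi}{\sin g\phi}\,e^{i\phi}\,,\qquad
y=-\frac{\sin\phi}{\sin g\phi}\,e^{-i(g-1)\phi}\,,
\]
with $\phi$ running from $\pi/g$ to $-\pi/g$. On it $x=-1/\alpha(\phi)$, where
\begin{equation}
\alpha(\phi)=\frac{(\sin g\phi)^g}{\sin\phi\,[\sin(g-1)\phi]^{g-1}}\,,\qquad0<\phi<\pi/g\,,
\end{equation}
and $\alpha(-\phi)=\alpha(\phi)$. In $dy/(1+y)=d\ln|1+y|+i\,d\phi$ the first term cancels between $\phi$ and $-\phi$. The coefficient is thus $(-1)^{k-1}\int_0^{\pi/g}\alpha^k\,d\phi/\pi$. Since $\alpha$ is bounded, we can sum the series at small $x$ and continue analytically to all $x>0$:
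\begin{equation}
n=\int_0^{\pi/g}\frac{d\phi}{\pi}\;n_F\bigl(\xi-\ln\alpha(\phi)\bigr)\,.
\label{FESmixture}
\end{equation}
The coefficient integral is a known representation of the binomial numbers $\binom{gk}{k}$ as moments \cite{LP}. Its consequence here is that {\em exclusion statistics is realizable if and only if $g\ge1$}.

Below we work at finite $M$. Results for exclusion statistics are obtained by letting $M/G\to1/g$ and $\gamma\to g$ in the final formulas, at fixed dimensionless interaction parameters.

\section{Equilibrium properties of the liquid}
\label{equilibrium}

Consider an isotropic, Galilean invariant liquid of spinless particles in $d\ge2$ dimensions. At $T=0$ the chemical potentials (\ref{mua}) coincide, and the momentum distribution $\langle E_{\bm{pp}}\rangle$ is that of the symmetric Fermi liquid. Luttinger's theorem for fermions \cite{Luttinger} then fixes the position $p_0$ of its jump,
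\begin{equation}
N=M\int_{p<p_0}\frac{d^dp}{(2\pi)^d}\,.
\end{equation}
Per internal state, $M$ becomes $1/g$, and this is the relation postulated in Ref.~\cite{Isakov}.

By flavor symmetry the Landau function has a direct and an exchange part, $f_{\bm pa,\bm p'b}=f^{\rm d}_{\bm{pp}'}+\delta_{ab}f^{\rm x}_{\bm{pp}'}$. Let $\nu$ be the density of quasiparticle states of one flavor and $v_0=p_0/m^*$. We denote by $F_0$, $F_1$ the harmonics of $\nu(Mf^{\rm d}+f^{\rm x})$, and by $X_0>-1$ the angular average of $\nu f^{\rm x}$. The usual relations
\begin{equation}
\frac{m^*}{m}=1+\frac{F_1}{d}\,,\qquad\frac{\partial N}{\partial\mu}=\frac{M\nu}{1+F_0}
\label{mass}
\end{equation}
carry over at once.

At low temperature put $N_a=N/M+\delta N_a$, with $\sum_a\delta N_a=0$. By (\ref{mua}), the free energy at fixed $N$, counted from the ground state, is the minimum of
\begin{equation}
\Phi=-\frac{\pi^2}{6}M\nu T^2+\frac{1+X_0}{2\nu}\sum_a\delta N_a^2-T\sum_au_aN_a
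\end{equation}
through order $T^2$. The minimum lies at $\delta N_a=\nu T(u_a-\bar u)/(1+X_0)$. Using (\ref{gamma}), we find a residual entropy $N\bar u$ and the specific heat
\begin{equation}
C=C_0\left(1+\frac{\gamma-1}{1+X_0}\right),\qquad C_0=\frac{\pi^2}{3}M\nu T\,.
\label{C}
\end{equation}
The quasiparticle energy of flavor $a$ is shifted from the flavor average by $X_0\,\delta N_a/\nu$. The total quasiparticle distribution is therefore
\begin{equation}
n_{\bm p}=\sum_an_F\left(\xi_{\bm p}-\bar u-\frac{u_a-\bar u}{1+X_0}\right).
\label{nqp}
\end{equation}
Its width parameter (\ref{gammadef}) is $1+(\gamma-1)/(1+X_0)^2$. For $\gamma>1$, quasiparticles keep the statistical distribution of the gas only if $X_0=0$.

The density of states of Ref.~\cite{Isakov} is our $G\nu$, and its Landau parameters are $g$ times ours. With this translation, (\ref{mass}) and (\ref{C}) reduce to the results of that paper for $\gamma=g$ and $X_0=0$. In general $X_0$ appears already at first order in the interaction, where $f^{\rm x}_{\bm{pp}'}=-U(\bm p-\bm p')$. This term disappears at large $M$ if $U$ is scaled as $1/M$.

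\section{Transport in the disordered gas}
\label{gas}

For $U=0$ the flavors are independent gases in the same random potential. The heat current is measured from $\mu$, rather than from $\mu_a$. Summing the Kubo formulas for free fermions \cite{CT} over flavors gives $\sigma={\cal L}_0$, the thermopower $Q={\cal L}_1/eT{\cal L}_0$, and $K=({\cal L}_2-{\cal L}_1^2/{\cal L}_0)/e^2T$, with
\begin{equation}
{\cal L}_r=-\int d\varepsilon\,(\varepsilon-\mu)^r\,\sigma_F(\varepsilon)\,\frac{\partial n}{\partial\varepsilon}\,.
\label{Lr}
\end{equation}
Here $\sigma_F(\varepsilon)$ is the exact zero temperature conductivity of one Fermi gas with Fermi energy $\varepsilon$; the disorder need not be weak. Suppose that $\sigma_F$ is polynomially bounded, and is continuous and positive at $\mu$. Then ${\cal L}_r/T^r\to M\sigma_F(\mu)\int\xi^rP\,d\xi$ as $T\to0$, and
\begin{equation}
L\to\gamma L_F\ \ge\ L_F\,,\qquad Q\to\bar u/e\,.
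\label{Lgas}
\end{equation}

\smallskip
{\em Relation to the blocking factor.---}
The golden rule rate for $i\to j$ is proportional to $\langle E_{ij}E_{ji}\rangle$. In the state $\prod_ix_i^{E_{ii}}$, cyclicity of the trace gives $\langle E_{ij}E_{ji}\rangle=(x_i/x_j)\langle E_{ji}E_{ij}\rangle$. By (\ref{algebra}) the two averages differ by $n_i-n_j$. Hence
\begin{equation}
\langle E_{ij}E_{ji}\rangle=x_i\,\frac{n_i-n_j}{x_i-x_j}\,,
\end{equation}
and the net rate is proportional to $n_i-n_j$ for every statistics. The customary expression $n_i{\cal F}(n_j)=n_in_j/x_j$ agrees with this only if $1/n-1/x$ is constant, that is, if ${\cal F}$ is linear. For exclusion statistics with $g>0$, $g\ne1$, it is incompatible with (\ref{algebra}).

The difference matters for the Lorenz ratio. On an energy shell, $n_{\bm p}{\cal F}(n_{\bm p'})-n_{\bm p'}{\cal F}(n_{\bm p})$ linearizes to $\delta n_{\bm p}-\delta n_{\bm p'}$ times
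\begin{equation}
{\cal F}-n{\cal F}'=(1-gn)^{g-1}[1+(1-g)n]^{-g}\,.
\label{factor}
\end{equation}
This factor is missing from the linearized collision integral of Ref.~\cite{Isakov}. It varies on the scale $T$ and divides the weight $P(\xi)$. If it is kept, the residual conductivity is proportional to $\int_0^{1/g}dn/({\cal F}-n{\cal F}')$, which diverges for $g\ge2$.

The result changes near $g=1$ as well. To first order in $g-1$, only the even part of the logarithm of (\ref{factor}) affects $\Var\xi$, and it multiplies the weight by $[n_F(1-n_F)]^{-(g-1)/2}$. A weight $[n_F(1-n_F)]^\beta$ has the variance $2\sum_{k\ge0}(k+\beta)^{-2}$. One would thus obtain $L/L_F=g+(6\zeta(3)/\pi^2)(g-1)+\cdots$. The value $gL_F$ is correct by (\ref{Lgas}), but it does not follow from the collision integral used to support it.

\section{Transport in the liquid}
\label{liquid}

We begin with an exact statement. For a time reversal invariant system the Kubo product $(J;J')$ of two currents is a symmetric nonnegative form, which we take to be finite. Let $J$ and $J_E$ be the particle and energy currents. Then $\sigma=e^2(J;J)$ and $TK=\min_c(J_E-cJ;J_E-cJ)$. By (\ref{identity}) these may be evaluated for the fermions, where $J=\sum_aJ_a$.

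Let $K_0$ be the thermal conductivity of the fermions with every flavor current blocked. Then $TK_0$ is the minimum of the squared norm of $J_E-\sum_ac_aJ_a$. Write the minimizer as $c_a=\mu_a+TS_a$, which defines the transported entropies $S_a$. The remainder is orthogonal to all $J_a$, so
\begin{equation}
K=K_0+T\min_c\sum_{ab}(J_a;J_b)\,(u_a+S_a-c)(u_b+S_b-c)\ \ge\ K_0\,.
\label{Kexact}
\end{equation}
The second term is heat carried by a counterflow of flavors at zero electric current.

We now evaluate $K$ in the normal liquid with dilute impurities, to leading order in $T/v_0p_0$. Put $t=(\varepsilon_{\bm pa}-\mu_a)/T$, where $\varepsilon_{\bm pa}$ is the quasiparticle energy including the Landau shift. Write the deviation from local equilibrium as $-(\partial n_F/\partial\varepsilon)\,\psi_{\bm pa}$. A collision conserves flavors, $(1a,2b)\to(3a,4b)$, so the chemical potentials cancel from energy conservation: $t_1+t_2=t_3+t_4$. They survive in the driving term, because $\nabla\mu_a=\nabla\mu+u_a\nabla T$. With $n_k=n_F(t_k)$ and $e\bm{{\cal E}}=e\bm E-\nabla\mu$, the linearized transport equation is
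\begin{align}
&n_1(1-n_1)\left\{\bm v_1\cdot[e\bm{{\cal E}}-(t_1+u_a)\nabla T]-\frac{\psi_{1a}}{\tau_i}\right\}\nonumber\\
&\qquad=\sum_b{\sum_{234}}'\,W_{ab}\,n_1n_2(1-n_3)(1-n_4)\,(\psi_{1a}+\psi_{2b}-\psi_{3a}-\psi_{4b})\,.
\label{kinetic}
\end{align}
The prime stands for the momentum and energy delta functions. The impurity term has this form because $\psi$ is a first angular harmonic. By flavor symmetry, $W_{ab}=W'$ for all $a\ne b$, and $W_{aa}$, which includes the factor $\frac12$ for identical particles, does not depend on $a$. The currents $\bm j$ and $\bm j^Q$ are the moments of the deviation with the weights $e\bm v$ and $(\varepsilon_{\bm pa}-\mu)\bm v=T(t+u_a)\bm v$.

If the right side of (\ref{kinetic}) is negligible, the expression in braces vanishes. The currents then give $L=\gamma L_F$ in any dimension $d\ge2$. The bare $\gamma$ appears here, although the distribution (\ref{nqp}) is renormalized.

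To include collisions we take $d=3$, where the energy and angular integrals separate \cite{BP}. Let $\theta_{1k}$ be the angle between $\bm p_1$ and $\bm p_k$. Define $\langle\cdots\rangle=\int(d\Omega/4\pi)(\cdots)/\cos(\theta_{12}/2)$, where $d\Omega$ refers to $\theta_{12}$ and the angle between the planes of the incoming and outgoing momenta. With $W=\sum_bW_{ab}$, the collision rate on the Fermi surface is
\begin{equation}
\frac{1}{\tau_e}=\frac{m^{*3}T^2\langle W\rangle}{32\pi^2}\,.
\end{equation}

Put $s(t)=1/[2\cosh(t/2)]$ and $t_1=t$. The integral of $n_1n_2(1-n_3)(1-n_4)\,\delta(t_1+t_2-t_3-t_4)$ over $t_2,t_3,t_4$ is $\frac12(\pi^2+t^2)s^2(t)$. If one of $t_3$, $t_4$, $-t_2$ is held at $t'$, the integral over the other two is $s(t)s(t')(t-t')/2\sinh[(t-t')/2]$. Consider
\[
\psi_{\bm pa}=\eta_a\,(\bm v\cdot\hat{\bm e})\,\varphi(t)/s(t)\,,
\]
with $\hat{\bm e}$ a fixed direction and $\varphi$ even or odd. The two scattering terms of (\ref{kinetic}) act on $\varphi$ as
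\begin{equation}
{\cal A}_\lambda\varphi=\left(\frac1{\tau_i}+\frac{1+t^2/\pi^2}{\tau_e}\right)\varphi(t)-\frac{\lambda}{\pi^2\tau_e}\int\frac{(t-t')\,\varphi(t')\,dt'}{\sinh[(t-t')/2]}\,,
\label{A}
\end{equation}
provided that
\begin{equation}
\lambda\,\eta_a\langle W\rangle=\sum_b\bigl\langle W_{ab}\,[\eta_a\cos\theta_{13}+\eta_b(\cos\theta_{14}\mp\cos\theta_{12})]\bigr\rangle\,.
\label{lambda}
\end{equation}
The upper sign refers to even $\varphi$.

The force in (\ref{kinetic}) is the sum of $e\bm{{\cal E}}-\bar u\nabla T$, $-t\nabla T$ and $-(u_a-\bar u)\nabla T$. The first part is even with $\eta_a=1$, the second is odd with $\eta_a=1$, and the third is even with $\sum_a\eta_a=0$. Momentum conservation gives $1+\cos\theta_{12}=\cos\theta_{13}+\cos\theta_{14}$. Each part therefore satisfies (\ref{lambda}), with the respective values
\begin{equation}
\lambda=1\,,\qquad
\lambda_K=1+\frac{2\langle W\cos\theta_{12}\rangle}{\langle W\rangle}\,,\qquad
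\lambda_D=1-\frac{M\langle W'(1-\cos\theta_{13})\rangle}{\langle W\rangle}\,.
\end{equation}
In the first case ${\cal A}_1s=s/\tau_i$. For the other two, define
\begin{equation}
\tau_K=\frac{(ts,{\cal A}_{\lambda_K}^{-1}\,ts)}{(ts,ts)}\,,\qquad
\tau_D=\frac{(s,{\cal A}_{\lambda_D}^{-1}\,s)}{(s,s)}\,,
\label{times}
\end{equation}
where the scalar product is the integral over $t$, so that $(s,s)=1$ and $(ts,ts)=\pi^2/3$. The three parts are mutually orthogonal, by parity or by the sum over flavors. Using (\ref{gamma}) we obtain
\begin{equation}
\bm j=\sigma\left(\bm{{\cal E}}-\frac{\bar u}{e}\nabla T\right),\qquad
\bm j^Q=\frac{T\bar u}{e}\,\bm j-K\nabla T\,,
\end{equation}
where
\begin{equation}
\sigma=\tfrac13e^2M\nu v_0^2\tau_i\,,\qquad K=\tfrac13C_0v_0^2\,[\tau_K+(\gamma-1)\tau_D]\,.
\label{K}
\end{equation}
This establishes Eq.~(\ref{main}). The two terms of $K$ are those of (\ref{Kexact}).

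The operator (\ref{A}) is the one met in ordinary Fermi liquids, and we invert it by the method of Refs.~\cite{BS,BR}. A Fourier transformation with the kernel $e^{-izt/\pi}$ gives
\begin{equation}
\tau_e{\cal A}_\lambda=-\partial_z^2+\kappa^2-2\lambda\sech^2z\,,\qquad\kappa=\sqrt{1+\tau_e/\tau_i}\,.
\end{equation}
Up to constants, $s$ and $ts$ become $w_r=\sech z\,\tanh^rz$ with $r=0$ and $1$, and $\int w_r^2\,dz=2/(2r+1)$. The functions $\varphi_l=\sech^\kappa z\;C_l^{(\kappa+1/2)}(\tanh z)$, with $C_l$ the Gegenbauer polynomials, satisfy
\[
(-\partial_z^2+\kappa^2)\varphi_l=(l+\kappa)(l+\kappa+1)\sech^2z\;\varphi_l\,.
\]
They are complete and orthogonal with the weight $\sech^2z$, with squared norms
\[
h_l=\frac{\pi\,4^{-\kappa}\,\Gamma(l+2\kappa+1)}{l!\,(l+\kappa+\frac12)\,\Gamma^2(\kappa+\frac12)}\,.
\]
The quadratic form of $\tau_e{\cal A}_\lambda$ is thus diagonal in this basis, with entries $h_l[(l+\kappa)(l+\kappa+1)-2\lambda]$. Only $l=2k+r$ overlaps with $w_r$. In the variable $\tanh z$ the overlap integral carries the weight of the polynomials $C^{(\kappa/2)}$. The standard expansion of $C_l^{(\kappa+1/2)}$ in these polynomials gives
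\[
\int w_r\varphi_l\,dz=\frac{\sqrt\pi\,B_{kr}}{\Gamma(\kappa+\frac12)}\,,\qquad
B_{kr}=\frac{\Gamma(k+\frac{\kappa+1}{2})\,\Gamma(k+r+\kappa+\frac12)}{k!\;\Gamma(k+r+\frac\kappa2+1)}\,.
\]
Hence $\tau_D=\tau^{(0)}(\lambda_D)$ and $\tau_K=\tau^{(1)}(\lambda_K)$, where
\begin{equation}
\tau^{(r)}(\lambda)=\tau_e\,(r+\tfrac12)\,4^\kappa\sum_{k=0}^\infty
\frac{l!\,(l+\kappa+\frac12)\,B_{kr}^2}{\Gamma(l+2\kappa+1)\,[(l+\kappa)(l+\kappa+1)-2\lambda]}\,,\qquad l=2k+r\,.
\label{series}
\end{equation}
All denominators are positive, because $\kappa>1$, $\lambda_D\le1$ and $\lambda_K\le3$.

For $\tau_i\ll\tau_e$ it is simpler to expand (\ref{times}) directly. The operator $1-\partial_z^2$ multiplies $w_0$ by $2\sech^2z$ and $w_1$ by $6\sech^2z$. The averages of $\sech^2z$ with the weights $w_0^2$ and $w_1^2$ are $\frac23$ and $\frac25$. The leading correction to the residual value, of order $T^2$, is therefore
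\begin{equation}
\frac{L}{L_F}=\gamma-\left[\frac45(3-\lambda_K)+\frac43(\gamma-1)(1-\lambda_D)\right]\frac{\tau_i}{\tau_e}+\cdots\,.
\end{equation}
In the opposite limit $\kappa\to1$ and $B_{kr}\to1$. The series then reduce to the heat conduction and spin diffusion series of a pure Fermi liquid \cite{BS}, and $L$ falls as $T^{-2}$.

\section{Heat response and sum rules}
\label{response}

By (\ref{identity}), the density response equals that of a system of fermions at all $\bm q$ and $\omega$. The compressibility and $f$-sum rules therefore hold identically. The response that tests our results is that of the heat density.

Take $\bar u=0$, as for Haldane's counting, so that heat and charge decouple to leading order. Let $\delta T$ and $\delta N_a$ be the local temperature and flavor densities of the fermions. The heat density is $C_0\,\delta T+T\sum_au_a\,\delta N_a$, and we couple it to a slowly varying potential $\Psi$ \cite{Luttinger2}. In the diffusive regime, the conservation laws and the currents found above give
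\begin{align}
i\omega\,\delta T&=\tfrac13v_0^2\tau_K\,q^2\,(\delta T+T\Psi)\,,\nonumber\\
i\omega\,\delta N_a&=\tfrac13v_0^2\tau_D\,q^2\,[(1+X_0)\,\delta N_a+\nu Tu_a\Psi]\,.
\end{align}
The heat response function is
\begin{equation}
\chi_Q(\bm q,\omega)=-TC_0\left[\frac{D_Kq^2}{D_Kq^2-i\omega}+\frac{\gamma-1}{1+X_0}\,\frac{Dq^2}{Dq^2-i\omega}\right],
\end{equation}
with $D_K=\frac13v_0^2\tau_K$ and $D=\frac13v_0^2\tau_D(1+X_0)$.

The static limit is $-TC$, with $C$ given by (\ref{C}), as the thermodynamic sum rule requires. The limit $q\to0$ at fixed $\omega$ is $TKq^2/i\omega$, with $K$ given by (\ref{K}). Generalized statistics thus produces a second diffusion pole in the heat response. The interaction divides its weight by $1+X_0$ and multiplies its diffusion constant by the same factor. This is why $X_0$ enters the specific heat and drops out of the Lorenz ratio.

\section{Particles with spin. Wilson ratio}
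\label{spin}

Spin $\frac12$ is included by making its projection part of the mode label $i$. Sections~\ref{reduction} and \ref{exclusion} need no change. For a spin rotation invariant interaction, the later formulas hold with $\nu$ doubled, the Landau function averaged over spins, and $W_{ab}$ summed over the spins of quasiparticles 2, 3 and 4.

A magnetic field acts equally on all flavors. The zero temperature susceptibility is therefore that of the Fermi liquid, $\chi=\mu_B^2M\nu/(1+F_0^{\rm sp})$, where $F_0^{\rm sp}$ is the spin antisymmetric counterpart of $F_0$. With (\ref{C}), the Wilson ratio is
\begin{equation}
R_W=\frac{\pi^2T\chi}{3\mu_B^2C}=\frac{1+X_0}{(1+F_0^{\rm sp})(\gamma+X_0)}\,.
\end{equation}
The value found in Ref.~\cite{Isakov} is again the case $\gamma=g$, $X_0=0$.

\section{Concluding remarks}
\label{conclusion}

We have obtained the equilibrium and transport properties of liquids with generalized statistics from the algebra (\ref{algebra}), the counting (\ref{local}) and the theory of ordinary Fermi liquids. The residual Lorenz ratios of realizable statistics fill the range $L\ge L_F$.

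This bound refers to the charge transferred by $E_{ij}$, which clarifies the status of $g<1$. The duality $1-g\,n_g(\xi)=g^{-1}n_{1/g}(-\xi/g)$ \cite{NW}, combined with (\ref{FESmixture}), expresses $n_g$ for $g<1$ as a positive mixture of functions $n_F(\xi/g+u)$. It describes realizable carriers with charge $e/g$, energy $\varepsilon/g$ and $\gamma=1/g$. Their Lorenz ratio is $(1/g)\,\pi^2g^2/3e^2=gL_F$. Within the present framework, a residual ratio below $L_F$ therefore signals carriers of a larger charge.

The conservation of flavors has a consequence for measurements. The second term of (\ref{Kexact}) requires contacts that exchange particles with the liquid and so impose (\ref{mua}) at both ends. Suppose instead that the contacts couple only through the $E_{ij}$, and that the sample is long compared with the inelastic length. Every flavor current then vanishes in the steady state, and the measured conductivity is $K_0$. The ratio of the two thermal conductivities, $1+(\gamma-1)\tau_D/\tau_K$, tends to $\gamma$ at low temperature.

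Two questions remain open. We have not treated mutual statistics between different modes. Also, although the Hamiltonians (\ref{H}) are built from commuting local observables, we have not shown that they emerge, for $\gamma>1$, from a local model of electrons or spins in two or three dimensions.

\begin{thebibliography}{99}

\bibitem{Haldane} F.~D.~M. Haldane, Phys. Rev. Lett. {\bf 67} (1991) 937.

\bibitem{Wu} Y.-S. Wu, Phys. Rev. Lett. {\bf 73} (1994) 922; S.~B. Isakov, Mod. Phys. Lett. B {\bf 8} (1994) 319.

\bibitem{Isakov} S.~B. Isakov, {\em Quantum liquids of particles with generalized statistics}, arXiv:cond-mat/9802156.

\bibitem{Iguchi} K. Iguchi, Phys. Rev. Lett. {\bf 80} (1998) 1698.

\bibitem{Anghel} D.-V. Anghel, {\em The Fermi liquid theory with fractional exclusion statistics}, arXiv:1204.4064.

\bibitem{BBM} R.~K. Bhaduri, R.~S. Bhalerao and M.~V.~N. Murthy, {\em Haldane exclusion statistics and the Boltzmann equation}, arXiv:cond-mat/9411112.

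\bibitem{AN} L. Arkeryd and A. Nouri, {\em On a Boltzmann equation for Haldane statistics}, arXiv:1711.10357.

\bibitem{ballistic} L.~G.~C. Rego and G. Kirczenow, arXiv:cond-mat/9810016; I.~V. Krive and E.~R. Mucciolo, arXiv:cond-mat/9810247.

\bibitem{Karmakar} S. Karmakar {\em et al.}, {\em Statistical interaction driven thermoelectricity and violation of Wiedemann--Franz law}, arXiv:2506.01930.

\bibitem{NW} C. Nayak and F. Wilczek, Phys. Rev. Lett. {\bf 73} (1994) 2740.

\bibitem{Poly} A.~P. Polychronakos, Phys. Lett. B {\bf 365} (1996) 202.

\bibitem{Zhou} C.-C. Zhou, S.~A. Chen, Y.-Z. Chen, Y. Shen, F.-L. Zhang and W.-S. Dai, arXiv:2505.17361. The no-go theorem of that paper assumes that each occupation pattern is counted at most once, which we do not require.

\bibitem{MSD} N. Medina S\'anchez and B. Daki\'c, {\em Reconstruction of quantum particle statistics: bosons, fermions, and transtatistics}, arXiv:2306.05919.

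\bibitem{Poly2} A.~P. Polychronakos, {\em Path integrals and parastatistics}, arXiv:hep-th/9603179.

\bibitem{WH} Z. Wang and K.~R.~A. Hazzard, Nature {\bf 637} (2025) 314; see also arXiv:2607.26351.

\bibitem{GB} C. Giridhar and V.~B. Bulchandani, {\em Flavor-incoherent Luttinger liquids from emergent paraparticles}, arXiv:2612.04345.

\bibitem{BP} G. Baym and C. Pethick, {\em Landau Fermi-Liquid Theory} (Wiley, New York, 1991), Chap.~1.

\bibitem{PF} V.~N. Popov and S.~A. Fedotov, Sov. Phys. JETP {\bf 67} (1988) 535.

\bibitem{IAMP} S.~B. Isakov, D.~P. Arovas, J. Myrheim and A.~P. Polychronakos, Phys. Lett. A {\bf 212} (1996) 299.

\bibitem{CS} M. Chudnovsky and P. Seymour, J. Combin. Theory B {\bf 97} (2007) 350.

\bibitem{LP} J.-G. Liu and R.~L. Pego, {\em On generating functions of Hausdorff moment sequences}, arXiv:1401.8052, and the works of M{\l}otkowski, Penson and Simon cited there.

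\bibitem{Luttinger} J.~M. Luttinger, Phys. Rev. {\bf 119} (1960) 1153.

\bibitem{CT} G.~V. Chester and A. Thellung, Proc. Phys. Soc. {\bf 77} (1961) 1005.

\bibitem{BS} G.~A. Brooker and J. Sykes, Phys. Rev. Lett. {\bf 21} (1968) 279; H.~H. Jensen, H. Smith and J.~W. Wilkins, Phys. Lett. A {\bf 27} (1968) 532.

\bibitem{BR} A.~J. Bennett and M.~J. Rice, Phys. Rev. {\bf 185} (1969) 968.

\bibitem{Luttinger2} J.~M. Luttinger, Phys. Rev. {\bf 135} (1964) A1505.

\end{thebibliography}

\end{document}
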